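\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\lagr}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\cat}{\operatorname{cat}}

\begin{document}
\title{Global Fermat--Herglotz Principle for Light Rays and Charged Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A global form of Fermat's principle is derived for time-dependent gravitational fields and an arrival curve of arbitrary, even varying, causal character. The rays split into two families according to the sign of the momentum conjugate to the Herglotz action, and each family obeys its own Morse relations. The result holds for Lagrangians of Lorentzian signature which are homogeneous of degree two in velocities, not only for metrics. It yields Morse relations for particles with prescribed charge-to-mass ratio in any globally hyperbolic space-time, and a sum rule linking their trajectories to the images of a light flash. Around a Schwarzschild--de Sitter black hole, and for a wide class of its non-stationary deformations, the number of charged trajectories joining two events is shown to grow at least linearly with the time separation, whatever the electromagnetic potential.
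\end{abstract}

\section{Introduction}

A gravitational field bends light much as a refracting medium does, and in both cases the rays can be selected by a variational principle. For a general metric this principle was stated by Kovner \cite{Kovner} and proved by Perlick \cite{Perlick90}: among the null curves leading from an event to a worldline, the rays make the arrival time stationary. A version based on optimal control is due to Frolov \cite{Frolov}.

Piwnik, Gonera and Kosi\'nski \cite{PGK} recognized Fermat's principle as a Herglotz problem, in which one space-time coordinate serves as the action. Their prescription applies to any coordinate, to non-quadratic homogeneous Lagrangians and to massive particles. Taking a spatial coordinate for the action means replacing the worldline by a spacelike curve. Stationarity for arrival curves of any causal character had been established in \cite{CJS}.

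Such statements recognize a ray, but they do not tell how many rays there are or of what type. For a Lorentzian metric and a timelike arrival curve this is answered by the Morse theory of Uhlenbeck \cite{Uhlenbeck} and of Giannoni, Masiello and Piccione \cite{GMP}. Less is known in the other cases (see \cite{CJ} for a recent survey). For non-quadratic Lagrangians one has the first variation \cite{Perlick06} and an index theorem \cite{GPV}. For non-timelike arrival curves, the multiplicity theorems we know of require the curve to be an orbit of a Killing field \cite{CJS,CGM}. For particles with a prescribed charge-to-mass ratio in a general globally hyperbolic space-time, the strongest result is that of Minguzzi and S\'anchez \cite{MS}: there is a trajectory in every causal homotopy class which contains a timelike curve. The second variation for this problem was studied in \cite{GJ}, while the Morse theory of \cite{CMP} concerns a functional which does not fix the ratio (cf.\ \cite{MinComment}).

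Here we obtain a global principle which covers all three cases and assumes no symmetry. Let $Y$ be the space of causal curves from an event $p$ to a curve $\Gamma(\tau)$, $a\le\tau\le b$. Let $Y_a$ and $Y_b$ consist of those arriving at $\tau=a$ and $\tau=b$. A ray has an index $\mu$, the number of its conjugate points, and a momentum $\omega$ along $\Gamma$. We show that, under a compactness condition and for generic $\Gamma$,
\begin{align}
\sum_{\text{rays with }\omega>0}z^{\mu}&=P(Y,Y_a;z)+(1+z)\,Q_+(z),\label{plus}\\
\sum_{\text{rays with }\omega<0}z^{\mu}&=P(Y,Y_b;z)+(1+z)\,Q_-(z).\label{minus}
\end{align}
Here $P=\sum_j z^j\dim H_j$ is the Poincar\'e polynomial of relative homology over any field, and $Q_\pm$ are polynomials with non-negative integer coefficients. For a metric and timelike $\Gamma$ the second family is empty and one recovers the known theory. For a spacelike $\Gamma$ in one dimension more, the first family consists of the trajectories of a charged particle. To our knowledge, the relations for general $\Gamma$, for general time-dependent non-quadratic Lagrangians and for a prescribed non-zero charge-to-mass ratio are new.

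Several tools are borrowed. Approximation by broken geodesics is classical \cite{Milnor} and was adapted to timelike and causal curves in \cite{Uhlenbeck,MS}. The idea that under inequality constraints only the Kuhn--Tucker points change the topology comes from optimization theory \cite{GJR}. The Kaluza--Klein lift was applied to the two-point problem for charges in \cite{CM,MS}, and action-dependent Lagrangians were lifted to null geodesics in \cite{BK}.

Section 2 recalls the Herglotz reduction and computes the second variation. Eqs.~\eqref{plus} and \eqref{minus} are proved in Section 3. In Section 4 they are applied to light and to charged particles, and Section 5 works out the Schwarzschild--de Sitter example. Section 6 collects the conclusions.

\section{Herglotz principle and its second variation}

Let $\M$ be a manifold of dimension $n+1\ge3$, with a Lagrangian $L(x,\dot x)$ subject to the following conditions:
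\begin{itemize}
\item[(i)] $L$ is smooth for $\dot x\ne0$ and positively homogeneous of degree 2 in $\dot x$;
\item[(ii)] its velocity Hessian $g_v$ has signature $(+,-,\dots,-)$ at every $v\neq0$;
\item[(iii)] a continuous vector field selects one component of $\{L>0\}$ in each tangent space, the future cone, and there is a smooth function $t$ with $\dd t(v)>0$ for all non-zero $v$ in the closure of this cone.
\end{itemize}
These vectors $v$ are called causal. They are timelike if $L>0$ and null if $L=0$. A causal curve is a Lipschitz curve with causal velocity almost everywhere. Geodesics are the solutions of the Euler--Lagrange equations, and rays are null geodesics, taken up to affine reparameterization. The momentum $k_v=\partial L/\partial\dot x=g_v(v,\cdot)$ does not vanish for $v\ne0$, and $k_v(v)=2L$.

We shall use three known facts. For metrics they can be found in \cite{BEE}.
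\begin{itemize}
\item[(A)] If $v,w$ are causal, then $k_v(w)\ge0$. Equality holds exactly when $v$ is null and $w$ is a positive multiple of $v$ \cite{MinCones}.
\item[(B)] Every point has arbitrarily small neighbourhoods within which any two points are joined by a unique geodesic. This geodesic has no conjugate points and depends continuously on its ends, smoothly if they differ. It is causal whenever the ends are joined by a causal curve in the neighbourhood \cite{MinConvex}.
\item[(C)] Along a geodesic there are a covariant derivative preserving $g_{\dot x}$ and a $g_{\dot x}$-symmetric operator $\mathcal R$, with $\mathcal R\dot x=0$, such that the Jacobi equation reads $J''+\mathcal RJ=0$. The second variation of $-\int L\,\dd\sigma$ with fixed ends is \cite{JS}
\begin{equation}\label{index}
I(J)=-\int\big(g_{\dot x}(J',J')-g_{\dot x}(\mathcal RJ,J)\big)\,\dd\sigma .
\end{equation}
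\end{itemize}
Along a ray, restrict $I$ to the fields with $k(J)=0$. It then depends only on the class of $J$ in $\ker k/\mathbb R\dot x$, where $-g_{\dot x}$ is positive definite. Hence the ordinary Morse index theorem applies (\cite[\S15]{Milnor}, \cite[Ch.~10]{BEE}). On these classes the index of $I$ is the number $\mu$ of interior points conjugate to the initial one, counted with multiplicity, and $I$ is non-degenerate if the final point is not conjugate. Both statements remain true on the subspace of broken Jacobi classes, for any subdivision into pieces free of conjugate points.

Let us recall the reduction of \cite{PGK}. Write the coordinates as $(S,x^i)$ and consider null curves with $k_S=\partial L/\partial\dot S\ne0$. The equation $L=0$ is solved locally by
\begin{equation}\label{H1}
\dot S=\lagr(x^i,\dot x^i,S),
\end{equation}
with $\lagr$ homogeneous of degree one. On $L=0$ the derivatives of $L$ with respect to $x^i,\dot x^i,S$ equal those of $\lagr$ multiplied by $-k_S$. The Euler--Lagrange equations therefore become
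\begin{gather}
\dot k_S=-k_S\pd{\lagr}{S},\label{H2}\\
\pd{\lagr}{x^i}-\frac{\dd}{\dd\sigma}\pd{\lagr}{\dot x^i}+\pd{\lagr}{S}\pd{\lagr}{\dot x^i}=0.\label{H3}
\end{gather}
Eqs.~\eqref{H1} and \eqref{H3} are the Herglotz equations, and they are reparameterization invariant. A reparameterization multiplies $k_S$ by an arbitrary positive function and preserves $\int\partial_S\lagr\,\dd\sigma$, so \eqref{H2} merely fixes the affine parameter. Thus the Herglotz solutions are exactly the rays with $k_S\neq0$.

The Herglotz problem fixes the initial event $p$ and the final values of $x^i$, so the end moves along a coordinate line of $S$. Let us replace this line by an arbitrary smooth curve $\Gamma(\tau)$. For a ray from $p$ arriving at $\Gamma(\tau)$ we put
\begin{equation}
\omega=k\big(\Gamma'(\tau)\big).
\end{equation}
The ray is called \emph{entering}, \emph{leaving} or \emph{grazing} if $\omega>0$, $\omega<0$ or $\omega=0$, respectively. In flat space-time these names describe how $\Gamma$ crosses the light cone of $p$.

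Let a non-grazing ray be included in a family of null curves from $p$ to $\Gamma(\tau(\epsilon))$, with variation field $J$. Differentiating $L=0$ shows that $k(J)$ is constant, hence zero. At the final point this gives $\omega\tau'(0)=0$, which is Fermat's principle. So $J$ vanishes at both ends, and differentiating $\int L\,\dd\sigma=0$ twice we find
\begin{equation}\label{second}
\omega\,\tau''(0)=I(J).
\end{equation}
In the Herglotz problem the $\delta x^i$ are arbitrary, so all $J$ with $k(J)=0$ and vanishing ends occur. Therefore $\mu$ is the Morse index of the action $S$ for an entering ray, and of $-S$ for a leaving one. This is why the two families have to be counted separately.

\section{Global theory for homogeneous Lagrangians}

In general no single coordinate has $k_S\ne0$ along all rays, and the null curves of Sobolev class do not form a manifold \cite{CJ}. We avoid both difficulties by relaxing $L=0$ to $L\ge0$. One more condition is needed:
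\begin{itemize}
\item[(iv)] the smooth curve $\Gamma:[a,b]\to\M$ does not pass through $p$, and all causal curves from $p$ to $\Gamma$ lie in one compact set $D$.
\end{itemize}
Put $t(p)=0$ and $T(\tau)=t(\Gamma(\tau))$. A causal curve $\gamma$ from $p$ to $\Gamma(\tau)$ will be parameterized by $s\in[0,1]$ so that $t(\gamma(s))=sT(\tau)$. Let $Y$ be the space of pairs $(\gamma,\tau)$, with the topology of uniform convergence. Its subsets $\tau=c$ and $\tau\le c$ are denoted by $Y_c$ and $Y^c$. A ray is always counted together with its arrival parameter.

We first reduce $Y$ to finite dimensions. Choose a complete auxiliary Riemannian metric. On $D$ causal vectors obey $|v|\le C_0\,\dd t(v)$. Hence the speeds of all curves in $Y$ are bounded by one constant $C$, and $T\ge\operatorname{dist}(p,\Gamma)/C_0>0$ on $Y$. Let $D'$ be a compact neighbourhood of $D$. By (B) there is $\delta>0$ such that points of $D'$ at distance less than $\delta$ are joined by a distinguished short geodesic, with the regularity stated in (B). It is causal if the points are joined by a causal curve of length less than $\delta$, and it coincides with that curve if the latter is a geodesic.

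Fix an integer $K>\max(1,2C/\delta)$ and extend $\Gamma$ to a slightly larger open interval. Let $\Pi$ be the set of polygons $(\tau,x_1,\dots,x_{K-1})$, completed by $x_0=p$ and $x_K=\Gamma(\tau)$, whose vertices lie in the interior of $D'$ and satisfy
\begin{equation}
T(\tau)>0,\qquad t(x_i)=\frac iK\,T(\tau),\qquad \operatorname{dist}(x_i,x_{i+1})<\delta .
\end{equation}
This is a smooth manifold on which $\dd\tau\ne0$. The $i$-th side of a polygon is the short geodesic from $x_i$ to $x_{i+1}$, parameterized by $[0,1]$. Denote its initial and final velocities by $v_i^-,v_i^+$, its momenta by $k_i^-,k_i^+$, and the constant value of $L$ along it by $W_i$. Consecutive vertices differ, so $W_i$ is smooth. Since it is also the action of the side,
\begin{equation}\label{dW}
\dd W_i=k_i^+(\dd x_{i+1})-k_i^-(\dd x_i).
\end{equation}

Let $Z\subset\Pi$ consist of the polygons with $a\le\tau\le b$ and all sides causal. They are causal curves from $p$ to $\Gamma$, so $Z\subset Y$. In particular their vertices lie in $D$, their sides are shorter than $\delta/2$, and $T$ is bounded away from zero. Thus $Z$ is compact. Near a causal vector the closed future cone is given by $L\ge0$, because $k_v\ne0$. Hence, in a neighbourhood of itself, $Z$ is defined by $a\le\tau\le b$ and
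\begin{equation}
W_i\ge0,\qquad i=0,\dots,K-1 .
\end{equation}
Given $(\gamma,\tau)\in Y$ and $0\le\theta\le1$, replace $\gamma$ on each interval $[i/K,(i+\theta)/K]$ by the short geodesic with the same ends, parameterized by $s$. By (B) the new curve is causal and depends continuously on $(\gamma,\tau,\theta)$. This is a deformation retraction of $Y$ onto $Z$ which preserves $\tau$. So it is enough to study the sets $Z^c=Z\cap Y^c$.

Next we ask where $\tau$ can be decreased within $Z$. By Gordan's alternative for linear inequalities, exactly one of two things happens at a point of $Z$. Either there is a tangent vector $V$ with
\begin{equation}\label{descent}
\dd\tau(V)<0,\qquad \dd W_i(V)>0\ \text{ whenever }W_i=0,
\end{equation}
or there are numbers $\lambda,\lambda_0,\dots,\lambda_{K-1}\ge0$, not all zero, with
\begin{equation}\label{KT}
\lambda\,\dd\tau=\sum_i\lambda_i\,\dd W_i,\qquad \lambda_iW_i=0 .
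\end{equation}
In the second case we call the point critical. Condition \eqref{descent} is open, so the critical points form a compact set.

Suppose \eqref{KT} holds. Varying an inner vertex $x_i$ within its level of $t$, we get from \eqref{dW}
\begin{equation}\label{jump}
\lambda_{i-1}k_{i-1}^+-\lambda_ik_i^-=\kappa_i\,\dd t
\end{equation}
for some number $\kappa_i$. Evaluate this on $v_{i-1}^+$. The first term gives $2\lambda_{i-1}W_{i-1}=0$, so $\kappa_i\le0$ by (A). Evaluating on $v_i^-$ gives $\kappa_i\ge0$ in the same way. Hence
\begin{equation}\label{match}
\lambda_{i-1}k_{i-1}^+=\lambda_ik_i^- .
\end{equation}
If one $\lambda_i$ vanished, all would, and so would $\lambda$. Therefore all $\lambda_i$ are positive and all sides are null. Eq.~\eqref{match} now gives $k_{i-1}^+(v_i^-)=0$. By (A) the two velocities are proportional, and by \eqref{match} $\lambda_{i-1}v_{i-1}^+=\lambda_iv_i^-$. The sides thus join into a single ray, on which the $i$-th side has affine duration $1/\lambda_i$ and $k=\lambda_ik_i^\pm$ at its ends.

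For any ray from $p$ to $\Gamma$, with $\lambda_i$ defined by these durations, the sum of eqs.~\eqref{dW} telescopes:
\begin{equation}\label{telescope}
\sum_i\lambda_i\,\dd W_i=\omega\,\dd\tau .
\end{equation}
So $\lambda=\omega$. It follows that \emph{the critical points are exactly the entering and grazing rays}. The leaving rays are not critical.

Let us find the normal form near an entering ray arriving at $\tau=c$. The $\dd W_i$ are independent there. Indeed, if $\sum\alpha_i\lambda_i\,\dd W_i=0$, then varying $x_i$ shows that $(\alpha_{i-1}-\alpha_i)k$ is a multiple of $\dd t$. Since $k(\dot x)=0<\dd t(\dot x)$, all $\alpha_i$ are equal, and by \eqref{telescope} they vanish.

We can therefore use coordinates $(W_0,\dots,W_{K-1},y)$ centred at the ray, and write $\tau=f(y)+\sum a_iW_i$ with smooth functions $a_i$. By \eqref{telescope}, $\dd f(0)=0$ and $a_i(0)=\lambda_i/\omega>0$. In the coordinates $u_i=a_iW_i$ and $y$ we obtain, for $a<c<b$,
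\begin{equation}\label{normal}
Z=\{u_i\ge0\},\qquad \tau=f(y)+\sum_iu_i .
\end{equation}
The critical points in this chart are those with $u=0$ and $\dd f(y)=0$.

To compute the Hessian of $f$, consider $G=\omega\tau-\sum\lambda_iW_i$, which is stationary on $\Pi$ at the ray. On the submanifold $\{u=0\}$ it equals $\omega f$. On the submanifold $\{\tau=c\}$ it equals a constant minus $\int L\,\dd\sigma$, evaluated on broken geodesics with fixed ends and fixed durations $1/\lambda_i$. By \eqref{telescope} the tangent space $E$ of the first submanifold lies in that of the second. Consequently
\begin{equation}\label{hess}
\omega\operatorname{Hess}f=I|_E .
\end{equation}
The elements of $E$ are the broken Jacobi fields which vanish at the ends and have $\dd t(J)=0$ at the vertices and $\dd W_i(J)=0$. By \eqref{dW} the last condition says that $k(J)$ is the same at all vertices, hence zero. By (C), $k(J)$ is an affine function on each side, so it vanishes identically. Since $\ker k\cap\ker\dd t$ is a complement of $\mathbb R\dot x$ in $\ker k$, the space $E$ is identified with that of all broken Jacobi classes vanishing at the ends. By Section 2, $\operatorname{Hess}f$ has index $\mu$, and it is non-degenerate if the final point is not conjugate to $p$. In that case the critical point is isolated, and the Morse lemma allows us to take
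\begin{equation}\label{morse}
f=c-|y_-|^2+|y_+|^2,\qquad y_-\in\mathbb R^{\mu}.
\end{equation}

We now construct a flow. Assume that the critical points are finite in number (possibly absent), and that all of them are entering rays with $a<\tau<b$. Near each of them put
\begin{equation}\label{model}
V=-\sum_iu_i\pd{}{u_i}-\nabla f(y).
\end{equation}
There $VW_i$ is a smooth multiple of $W_i$. Near any other point of $Z$, extend a vector obeying \eqref{descent} to a neighbourhood so small that $V\tau<0$ and, for each $i$, either $W_i>0$ or $VW_i>0$. Glue these fields by a partition of unity, keeping \eqref{model} close to the critical points.

The resulting field has $V\tau<0$ at all non-critical points of $Z$. Moreover, near $Z$ it has $VW_i\ge-\text{const}\cdot|W_i|$ wherever $W_i\le0$. By Gronwall's inequality no $W_i$ can become negative. So the forward flow stays in $Z$ until it reaches $\tau=a$. If $[c,c']$ contains no critical value, $V\tau$ is bounded away from zero on the corresponding compact part of $Z$, and the flow retracts $Z^{c'}$ onto $Z^c$.

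The passage through a non-degenerate critical point follows the proof of Theorem 3.2 in \cite{Milnor}, with $V$ in place of the negative gradient. Put
\begin{equation}
\xi=|y_-|^2,\qquad \eta=|y_+|^2+\sum_iu_i,\qquad\text{so that}\quad\tau=c-\xi+\eta .
\end{equation}
Take $\epsilon$ so small that $[c-\epsilon,c+\epsilon]\subset(a,b)$ contains no other critical value and \eqref{model} holds on the part of $Z$ where $\xi+2\eta\le2\epsilon$. Choose a smooth $\psi$ with $\psi(0)>\epsilon$, $-1<\psi'\le0$, and $\psi=0$ on $[2\epsilon,\infty)$. Let $F=\tau-\psi(\xi+2\eta)$ in the chart and $F=\tau$ elsewhere. If several critical points share the level $c$, do this in disjoint charts.

Where $F\neq\tau$ we have $F\le\tau\le c+\epsilon$, so $\{F\le c+\epsilon\}=Z^{c+\epsilon}$. Further,
\begin{equation}
\pd F\xi<0,\qquad\pd F\eta>0,\qquad V\xi=4\xi,\qquad V\eta\le-\eta .
\end{equation}
Thus $VF<0$ in the chart except at the critical point, where $F<c-\epsilon$. The flow therefore retracts $Z^{c+\epsilon}$ onto $\{F\le c-\epsilon\}$. At the points of the latter set outside $Z^{c-\epsilon}$, keep $y_-$ fixed and shrink $(y_+,u)$ to $(\theta y_+,\theta^2u)$ until $\eta=\max(0,\xi-\epsilon)$. This does not increase $F$, and it retracts the set onto
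\begin{equation}
Z^{c-\epsilon}\cup\{\eta=0,\ \xi\le\epsilon\},
\end{equation}
that is, onto $Z^{c-\epsilon}$ with one cell of dimension $\mu$ attached. Hence $P(Z^{c+\epsilon},Z^{c-\epsilon};z)$ is the sum of $z^\mu$ over the entering rays at the level $c$. The exact sequences of triples then give \eqref{plus}, as in \cite[\S5]{Milnor}.

Degenerate rays can be counted by the Lusternik--Schnirelmann argument. For $U\subset Z$, let $\cat_ZU$ be the least number of open sets, each contractible within $Z$, which cover $U$. The number $\cat Z=\cat_ZZ$ is a homotopy invariant. Keep the assumptions used to build the flow, and let $Y_a$ be empty, so that the flow is defined on $Z$ for all positive times. Preimages under the flow of open sets contractible within $Z$ are again of this kind. So $\cat_ZZ^c$ is constant between critical values.

By \eqref{normal} each critical point has a contractible open neighbourhood in $Z$. Let $U$ be the union of these neighbourhoods for one level $c$. By compactness, the time-one map sends $Z^{c+\epsilon}\setminus U$ into $Z^{c-\epsilon}$ for small $\epsilon$. So $\cat_ZZ^c$ jumps by at most the number of critical points at that level. Summing over the levels bounds $\cat Z$ by the number of entering rays.

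Reversing the parameter $\tau$ exchanges the two families and the two ends of $\Gamma$. We have thus proved the following \emph{global Fermat--Herglotz principle}. Under the conditions (i)--(iv):
\begin{itemize}
\item[(a)] \emph{If there is no entering or grazing ray, $Y_a$ is a deformation retract of $Y$.}
\item[(b)] \emph{Suppose that no ray is grazing or arrives at an end of $\Gamma$, and that no entering ray ends at a conjugate point. Then the entering rays are finite in number. As $c$ grows, the homotopy type of $Y^c$ changes only by the attachment of one $\mu$-cell for each of them, and eq.~\eqref{plus} holds.}
\item[(c)] \emph{Suppose that no ray is grazing or arrives at an end of $\Gamma$, and that $Y_a$ is empty. Then there are at least $\cat Y$ entering rays, conjugate or not.}
\item[(d)] \emph{The same statements hold for leaving rays, with $Y_b$ in place of $Y_a$, the sets $\tau\ge c$ for decreasing $c$ in place of $Y^c$, and eq.~\eqref{minus} in place of \eqref{plus}.}
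\end{itemize}

Let us call $\Gamma$ regular if the hypotheses of (b) hold for both families. The differential of $\exp_p$, restricted to the null cone, takes values in $\ker k$, and its image is all of $\ker k$ exactly at non-conjugate points. So $\Gamma$ is regular precisely when it is transversal to this map and its ends miss the image. By the transversality theorem a generic curve is regular.

\section{Fermat principle for light and charged particles}

Let now $(\M,g)$ be a globally hyperbolic space-time and $L=\frac12g_{\alpha\beta}\dot x^\alpha\dot x^\beta$. A function $t$ exists by \cite{BS}, and $J^+(p)\cap J^-(\Gamma)$ is compact. Hence (i)--(iv) hold for every $\Gamma$ avoiding $p$. We write $X(q)$ for the space of causal curves from $p$ to an event $q\ne p$.

Consider first an observer, that is, a timelike $\Gamma$ ending at $q$. By (A) all rays are entering, so by (a) and (d) $Y$ retracts onto $Y_b=X(q)$. If $\Gamma$ is regular and starts outside $J^+(p)$, then
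\begin{equation}\label{light}
\sum_{\text{images}}z^\mu=P(X(q);z)+(1+z)\,Q(z),
\end{equation}
where the sum runs over the images of a flash at $p$ seen before $q$. This is, in essence, the result of \cite{Uhlenbeck,GMP}. Our derivation also gives it for every non-quadratic $L$ obeying (i)--(iv), such as one describing a time-dependent anisotropic medium.

Consider next a regular $\Gamma$ with both ends outside $J^+(p)$, for instance a long enough line of a spatial coordinate. Then $Y_a$ and $Y_b$ are empty, and \eqref{plus}, \eqref{minus} contain the same polynomial $P(Y;z)$. Each family has at least $\dim H_j(Y)$ rays of index $j$. Putting $z=-1$ we see that the total number of rays is even.

We turn to massive particles. Consider the Herglotz problem on $\M$ with
\begin{equation}\label{particle}
\dot S=\lagr=-m(x,S)\sqrt{g(\dot x,\dot x)}-A_\alpha(x,S)\,\dot x^\alpha,\qquad S=0\ \text{ at }p .
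\end{equation}
The function $m>0$ and the one-form $A$ are smooth and grow at most linearly in $S$, uniformly on compact subsets of $\M$. A trajectory is a timelike solution of the Herglotz equations, up to reparameterization. If $m$ is constant and $A(x)$ is the electromagnetic potential multiplied by the charge, these are the solutions of the Lorentz force equation with a prescribed charge-to-mass ratio. Dependence on $S$ allows for dissipation.

On $\M\times\mathbb R$ define the Lorentzian Lagrangian
\begin{equation}\label{lift}
\tilde L=\frac12\,g(\dot x,\dot x)-\frac{\big(\dot S+A(\dot x)\big)^2}{2m^2}.
\end{equation}
Its causal vectors project to causal vectors of $g$, so (i)--(iii) hold with the same $t$. We take $(p,0)$ as the initial event, and the \emph{spacelike} line $\Gamma(\tau)=(q,\tau)$ as the arrival curve. A causal curve between them consists of $x\in X(q)$ and a function $S$ with
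\begin{equation}
|\dot S+A(\dot x)|\le m\sqrt{g(\dot x,\dot x)} .
\end{equation}
The curves $x$ stay in a compact set and have uniformly bounded speed. Hence $|\dot S|\le\text{const}\cdot(1+|S|)$, and $S$ is uniformly bounded. So (iv) holds, and we may choose $a$ and $b$ so that all attainable values of $S$ lie in $(a,b)$. Then $Y_a$ and $Y_b$ are empty.

The space $Y$ has the homotopy type of $X(q)$. To see this, put
\begin{equation}
w(s)=\int_0^s\frac{\dot S+A(\dot x)}{m}\,\dd s' .
\end{equation}
The map $(x,S)\mapsto(x,w)$ sends $Y$ onto the set of pairs with $x\in X(q)$, $w$ Lipschitz, $w(0)=0$ and $|\dot w|\le\sqrt{g(\dot x,\dot x)}$. It is bijective, because $\dot S=m\dot w-A(\dot x)$ has a unique solution on $[0,1]$ with $S(0)=0$. It is continuous, because uniform convergence of curves with bounded speed implies weak convergence of their velocities. Finally, $Y$ is compact by the Arzel\`a--Ascoli theorem, uniform limits of causal curves being causal. So the map is a homeomorphism, and $w\mapsto\theta w$ retracts $Y$ onto a copy of $X(q)$.

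It remains to identify the rays of \eqref{lift}. We have $k_S=-(\dot S+A(\dot x))/m^2$, and $\omega$ is the final value of $k_S$. The Euler--Lagrange equation for $S$ reads
\begin{equation}
\dot k_S=k_S\Big(m\,\pd mS\,k_S+\pd{A_\alpha}{S}\,\dot x^\alpha\Big),
\end{equation}
so $k_S$ either keeps its sign or vanishes identically. If it vanishes, the second term of \eqref{lift} drops out of the equations of motion, and $x$ is a null geodesic of $g$. There are therefore no grazing rays unless a light ray joins $p$ to $q$. On the other hand, $\tilde L=0$ and $k_S>0$ mean that $\dot x$ is timelike and \eqref{particle} holds. By Section 2, the entering rays are exactly the trajectories from $p$ to $q$.

Their index has a direct meaning in $\M$. Let $\Phi$ assign to an initial unit velocity at $p$ and an elapsed proper time the event reached by the particle. Up to a change of variables, $\Phi$ is the projection to $\M$ of the exponential map on the part $k_S>0$ of the lifted null cone. Since $k_S\ne0$, the projection is an isomorphism on $\ker k$. So the conjugate points are the critical points of $\Phi$, with multiplicity equal to the corank, and $\mu$ counts the caustics passed by the particle. By \eqref{second} it is also the Morse index of the action.

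Statements (b) and (c) now give the following. \emph{Let no light ray join $p$ to $q$. Then, for all $m$ and $A$ as above, there are at least $\cat X(q)$ trajectories from $p$ to $q$. If $q$ is a regular value of $\Phi$, they are finite in number and}
\begin{equation}\label{charged}
\sum_{\text{trajectories}}z^\mu=P(X(q);z)+(1+z)\,\tilde Q(z),
\end{equation}
\emph{where $\tilde Q$ has non-negative integer coefficients.} By Sard's theorem both hypotheses hold for almost every $q$.

For $A=0$ and constant $m$, eq.~\eqref{charged} corresponds to Uhlenbeck's theory of timelike geodesics \cite{Uhlenbeck}. For the Lorentz force, its constant term gives one trajectory in each component of $X(q)$, which is the result of \cite{MS} for such $q$. The higher terms give saddle points of the action, which the extremization used in \cite{CM,MS} cannot detect.

The polynomial $P(X(q);z)$ depends only on the light cones, and it is the same in \eqref{light} and \eqref{charged}. Putting $z=-1$ in both we obtain the sum rule
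\begin{equation}\label{sumrule}
\sum_{\text{trajectories from $p$ to $q$}}(-1)^\mu=\sum_{\text{images seen before }q}(-1)^\mu .
\end{equation}
In particular, the number of ways in which a given charged particle can travel from $p$ to $q$ has the parity of the number of flashes seen by the observer before $q$, whatever the potential. (A signed count of light-cone crossings also appears in \cite{CR}, as a linking number of the skies of $p$ and $q$.)

\section{Trajectories around a Schwarzschild--de Sitter black hole}

Let us apply these results to the example of \cite{PGK}. Between the two horizons the space-time is $\mathbb R\times\Sigma$, with $\Sigma=(R_2,R_3)\times S^2$, and the metric can be written as
\begin{equation}
g_0=B\,(\dd t^2-h),\qquad h=\frac{\dd R^2}{B^2}+\frac{R^2}{B}\,\dd\Omega^2,\qquad B=1-\frac{2M}R-\frac\Lambda3R^2,
\end{equation}
where $M>0$ and $0<9\Lambda M^2<1$. The optical metric $h$ is complete, since $B$ has simple zeros at the horizons. Take $p=(0,\vec x_p)$ and $q=(T,\vec x_q)$, with angular separation $0<\alpha<\pi$.

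The structure of the light rays is well known (cf.\ \cite{PerlickLR}), and we derive what is needed. All $h$-geodesics from $\vec x_p$ to $\vec x_q$ lie in one equatorial surface. It is a cylinder with metric $\dd r^2+\rho^2\dd\phi^2$, where $\dd r=\dd R/B$ and $\rho=R/\sqrt B$. Since $B''<0$, its curvature is
\begin{equation}
-\frac1\rho\frac{\dd^2\rho}{\dd r^2}=\frac12BB''-\frac14B'^2<0 .
\end{equation}
By the Cartan--Hadamard theorem each homotopy class on the cylinder contains exactly one geodesic, with no conjugate points within the surface. These geodesics sweep the angles
\begin{equation}
\phi_0=\alpha,\quad\phi_1=2\pi-\alpha,\quad\phi_2=2\pi+\alpha,\ \dots,\qquad j\pi<\phi_j<(j+1)\pi .
\end{equation}
The Jacobi field normal to the surface and vanishing at $\vec x_p$ is generated by the rotation about the axis through $\vec x_p$. It equals $\rho\sin\phi$. Hence the $j$-th geodesic has index $j$ and a non-conjugate end. The same holds for the corresponding ray, since conjugate points of rays are conformally invariant.

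The lengths $\ell_j$ increase with $j$, because the derivative of the length with respect to the swept angle is the angular momentum, which is positive. The minimum of $\rho$ is attained at $R=3M$ and equals
\begin{equation}
\beta=\frac{3\sqrt3\,M}{\sqrt{1-9\Lambda M^2}} .
\end{equation}
Comparison with a path running along $R=3M$ gives $\beta\phi_j\le\ell_j\le\beta\phi_j+d$. Here $d$ is the sum of the optical distances of $\vec x_p$ and $\vec x_q$ from that sphere. The number of images seen by the static observer before $q$ is therefore
\begin{equation}\label{N}
N=\#\{j:\ell_j<T\}\ \ge\ \Big\lfloor\frac{T-d}{\pi\beta}\Big\rfloor .
\end{equation}
We assume $N\ge1$.

Let $X_0(q)$ be the space of $g_0$-causal curves from $p$ to $q$. Projection to $\Sigma$ maps it into the space $\mathcal P$ of all paths from $\vec x_p$ to $\vec x_q$, which has the homotopy type of the loop space of $S^2$. The rational cohomology of $\mathcal P$ is thus the free graded-commutative algebra on two generators, of degrees 1 and 2. It is one-dimensional in each degree.

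We claim that
\begin{equation}\label{onto}
H_j(X_0(q);\mathbb Q)\to H_j(\mathcal P;\mathbb Q)\quad\text{is onto for }j<N .
\end{equation}
The image of $X_0(q)$ consists of the paths of $h$-speed at most $T$, and the projection is a homeomorphism onto it. So we may decrease $T$ slightly, keeping $N$, and assume that $T$ differs from all $\ell_j$. Take $\Gamma(\tau)=(\tau,\vec x_q)$ with $\tau\ge0$. A class in $H_j(\mathcal P)$ can be represented by paths of uniformly bounded speed, so it comes from $Y^{T'}$ for a large generic $T'$. By (b), $Y^{T'}$ is obtained from $Y^T$ by attaching cells of dimension at least $N$. For $j<N$ the class therefore comes from $Y^T$, which retracts onto $X_0(q)$. This proves \eqref{onto}.

We can now give up all symmetry. Let $g$ be any globally hyperbolic metric on $\mathbb R\times\Sigma$ whose future cones contain those of $g_0$. The map $X_0(q)\to\mathcal P$ factors through the space $X(q)$ of $g$-causal curves, up to a reparameterization, which does not affect homology. So \eqref{onto} holds for $X(q)$ too, and $\dim H_j(X(q))\ge1$ for $j<N$. Dually, the generator of $H^{N-1}(\mathcal P)$ stays non-zero on $X(q)$. It is a product of $\lfloor N/2\rfloor$ classes of positive degree, so the cup-length bound gives $\cat X(q)\ge\lfloor N/2\rfloor+1$.

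Section 4 then yields the following. \emph{Let $g$ be such a metric, let $m$ and $A$ be as in \eqref{particle}, and suppose that no light ray of $g$ joins $p$ to $q$. Then at least $\lfloor N/2\rfloor+1$ trajectories lead from $p$ to $q$, with $N$ given by \eqref{N}. If $q$ is a regular value of $\Phi$, there are at least $N$, including one of each index $0,1,\dots,N-1$.}

For comparison, $X_0(q)$ is connected, since it is built with a single $0$-cell. For $g=g_0$ the theorem of \cite{MS} thus guarantees only one trajectory. The bound $N$ cannot be improved in the class \eqref{particle}. Indeed, for $g=g_0$, $A=0$ and $m=B^{-1/2}$ the trajectories are the timelike geodesics of $\dd t^2-h$, and there are exactly $N$ of them.

The condition on the cones is mild. If the cones of $g$ only contain those of $\nu^2\dd t^2-h$ for a constant $\nu>0$, rescaling $t$ gives the same conclusion with $T$ replaced by $\nu T$ in \eqref{N}.

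Finally, let $\Gamma$ be a regular curve for $g$ which passes through $q$, avoids $p$ and has both ends outside $J^+(p)$. Continuing each path along $\Gamma$ back to $q$ extends the map $X(q)\to\mathcal P$, up to homotopy, to $Y$. So $\dim H_j(Y)\ge1$ for $j<N$. By \eqref{plus} and \eqref{minus}, $\Gamma$ meets at least $2N$ light rays from $p$: one entering and one leaving ray of each index below $N$.

\section{Conclusions}

The Herglotz form of Fermat's principle characterizes rays as stationary points of an arbitrarily chosen coordinate. We have shown that this freedom of choice survives in the global theory. The arrival parameter acts as a Morse function on the space of causal curves, whatever the causal character of the arrival curve. Its sublevel sets detect the entering rays, and its superlevel sets the leaving ones. For a spacelike line in the lifted space-time this gives the Morse relations \eqref{charged} for charged, possibly dissipative, particles, and the sum rule \eqref{sumrule}.

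We close with three comments on the assumptions.
\begin{itemize}
\item[(1)] The local reduction of \cite{PGK} works in any signature, but the Morse relations need the Lorentzian one. In any other indefinite signature (up to the sign of $L$) the metric on $\ker k/\mathbb R\dot x$ is indefinite. By \eqref{index} and \eqref{second}, both $S$ and $-S$ then have infinite index.
\item[(2)] Grazing rays were not classified. This is why Section 4 excludes the events $q$ lying on a light ray from $p$, a set of measure zero. The existence theorem of \cite{MS} does not need this restriction.
\item[(3)] The electromagnetic field must have a global potential. Without one there may be no connecting trajectory at all \cite{MS}.
\end{itemize}

\end{document}
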